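\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\newcommand{\spara}[1]{\smallskip\noindent{\bf #1}}

\title{A short proof of the optimal bounds for local correlation clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Garc\'ia-Soriano and Kutzkov showed that a clustering of $n$ objects with at most
$4\cdot\OPT+\eps n^2$ disagreements can be computed locally in time $O(1/\eps^2)$ and written
out in time $O(n/\eps)$, and that $\Omega(n/\eps)$ similarity queries are needed to write one
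out. We give a short, self-contained proof of this theorem.

For the upper bound, the additive error is controlled by the fact that the cluster sizes add
up to $n$. For the lower bound, we colour the objects at random and ask each object to guess
another of its colour. These instances have $\OPT=0$, so the bound no longer depends on the
approximation factor. It holds for adaptive algorithms and any constant success probability.
\end{abstract}

\section{Introduction}

An instance of \emph{correlation clustering}~\cite{BBC} is a graph $G=(V,E)$ on $V=[n]$ whose
edges join the similar pairs of objects. A clustering is a labelling $x$ of the vertices, and
its clusters are the sets of vertices with equal labels. An unordered pair is a
\emph{disagreement} if it is an edge between two clusters or a non-edge inside one. The aim is
to minimize
\[
 \cost(x)=\bigl|\{uv\in E: x(u)\ne x(v)\}\bigr|+\bigl|\{uv\notin E: x(u)=x(v)\}\bigr|.
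\]
We write $\OPT$ for the minimum. A \emph{$(c,\eps)$-approximation} is a clustering of cost at
most $c\cdot\OPT+\eps n^2$. Bonchi, Garc\'ia-Soriano and Kutzkov~\cite{BGK} determined how much
of the graph must be read to find one. This paper reproves their result.

\subsection{The model}

We use the model of~\cite{BGK}. A query asks whether a given pair is an edge. Queries,
arithmetic operations and draws of a random vertex take unit time. An \emph{explicit} algorithm
outputs all $n$ labels. A \emph{local} algorithm receives one vertex and outputs its label. All
calls to it share the same random bits, so that together they define one clustering. A local
algorithm may have a \emph{preprocessing} stage, which is run before the vertex is known.
Queries are \emph{non-adaptive} if they can be listed before any is answered.

\subsection{Contributions}

The algorithm is essentially that of~\cite{BGK}. Our contribution is to simplify the analysis
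and the lower bound.
\begin{itemize}
\item \textbf{Upper bound.} The proofs in~\cite{BGK,GKBT} couple the algorithm to a full run of
the pivot algorithm of~\cite{ACN}, whose guarantee they quote. They then bound the leftover
edges using the second moment of the degrees, Jensen's inequality and a nonlinear recurrence.
We replace the second part by one counting identity, with the same constant as~\cite{GKBT}.
We need no coupling, and we prove the factor $3$ in the same lemma.
\item \textbf{Lower bound.} The proofs in~\cite{BGK,BCPV,GKBT} attach a set of hidden vertices
to known cliques, and have to balance the size of that set against $c$ and $\OPT$. We use a
random disjoint union of cliques. There is no optimum to estimate, no need to put the output
in a normal form, and no separate passage from expected cost to success probability. The
bound also improves from $\Omega(n/(c^2\eps))$ to $\Omega(n/\eps)$.
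\end{itemize}
The only outside facts used for the main theorem are the inequalities of Markov and Chebyshev.

\section{Background and related work}

\spara{Pivoting.}
Ailon, Charikar and Newman~\cite{ACN} repeatedly remove a random vertex together with its
neighbours. They prove an expected factor of $3$ by charging disagreements to bad triangles.
Our proof of that factor is their argument, carried out one round at a time as
in~\cite{CMSY}. Stopping after $O(1/\eps)$ rounds, and keeping the best of several runs, are
ideas of~\cite{BGK}. Later analyses of early stopping are due to Bressan et al.~\cite{BCPV}
and Garc\'ia-Soriano et al.~\cite{GKBT}; the latter is the simplest we know of. It is observed
in~\cite{BGK} that the expected size of the next cluster is governed by the average remaining
degree. We show that this observation suffices for the additive bound. Related bounds on the
maximum remaining degree~\cite{BFS,MT} carry a factor $\log n$, which cannot be afforded here.

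\spara{Query lower bounds.}
As noted in~\cite{GKBT}, the lower bound proof in~\cite{BGK} covers only non-adaptive
algorithms. Adaptive versions appear in~\cite{BCPV,GKBT}. Our final guess is modelled on the
extra verifying query of~\cite{GKBT}. Randomly coloured vertices are used in~\cite{BCPV} to
prove that $\Omega(1/\eps^2)$ queries are needed when $\OPT=0$. Recovering $k$ hidden clusters
\emph{exactly} is known to take $\Omega(nk)$ queries~\cite{DKMR,MS}. We know of no earlier
$\Omega(n/\eps)$ bound for approximate clustering with $\OPT=0$.

\spara{Additive approximations.}
Sampling schemes for dense partition problems go back to Goldreich, Goldwasser and
Ron~\cite{GGR}. They were applied to correlation clustering by Giotis and Guruswami~\cite{GG}
and made faster by Yaroslavtsev~\cite{Y}. Garg, He and Papakonstantinou~\cite{GHP} prove that
explicit $(1,\eps)$-approximations need $\Omega(n/\eps^2)$ queries.

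\section{Statement of results}

The main theorem of~\cite{BGK} is stated there in an explicit form (Theorem~3.3) and a local
form (Theorem~3.4). Both are contained in the next two theorems. The case $\gamma=1$ gives the
factor $4$ of~\cite{BGK}.

\begin{theorem}[Upper bounds]\label{thm:upper}
Fix $\gamma\in(0,1]$. For every $\eps\in(0,1)$, a $(3+\gamma,\eps)$-approximation can be found
with probability at least $2/3$
\begin{enumerate}
\item[(a)] locally in time $O(1/\eps)$, after preprocessing with $O(1/\eps^2)$ time and
non-adaptive queries, and hence locally in time $O(1/\eps^2)$ with no preprocessing;
\item[(b)] explicitly in time $O(n/\eps)$.
\end{enumerate}
A clustering of expected cost at most $3\cdot\OPT+\eps n^2$ can be found within the same bounds.
\end{theorem}

Call a graph \emph{clusterable} if it is a disjoint union of cliques. Such a graph has
$\OPT=0$, so the next theorem applies to $(c,\eps)$-approximations for every $c$.

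\begin{theorem}[Lower bounds]\label{thm:lower}
Let $0<p\le1$ and $1/n\le\eps\le p/200$. Suppose that on every clusterable graph with $n$
vertices, a randomized adaptive algorithm outputs a clustering of cost at most $\eps n^2$ with
probability at least $p$. Then on some such graph its expected number of queries is at least
\[
 \frac{pn}{640\,\eps}.
\]
The bound with $p=1$ also holds for algorithms of expected cost at most $\eps n^2$.

A local algorithm with either guarantee for all $n$ has query complexity at least
$p/(640\eps)$, even after preprocessing whose number of queries is bounded independently of $n$.
\end{theorem}

Some restriction on $\eps$ is unavoidable, since $\binom n2$ queries always suffice and none
are needed when $\eps\ge1/2$.

For completeness we also prove the second algorithmic result of~\cite{BGK} (Theorem~3.6 there).
It plays no part in the two theorems above.

\begin{theorem}\label{thm:additive}
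For every $\eps\in(0,1)$, a $(1,\eps)$-approximation can be found locally with probability at
least $2/3$ in time $O(1/\eps^2)$, after preprocessing with $\poly(1/\eps)$ queries and
$2^{\poly(1/\eps)}$ time.
\end{theorem}

\spara{Techniques and roadmap.}
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. If many edges survive $r$ rounds of
pivoting, then every round removes many vertices on average, and there are only $n$ vertices
to remove. Section~\ref{sec:additive} proves Theorem~\ref{thm:additive} by sampling.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. An accurate clustering lets many
vertices name a neighbour, whereas finding a neighbour among $k$ random colour classes takes
about $k$ queries.

\section{$(3,\eps)$-approximations}\label{sec:upper}

Say that $s$ \emph{covers} $v$ if $s=v$ or $sv\in E$. The basic procedure is
Algorithm~\ref{alg}. It builds a short list $P$ of pivots, which defines the clustering
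$v\mapsto\textsc{Label}(v,P)$.

\begin{algorithm}[ht]
\caption{Local pivoting}\label{alg}
\begin{algorithmic}
\Function{Pivots}{$r$}
 \State draw $s_1,\dots,s_r\in V$ independently and uniformly; let $P$ be the empty list
 \For{$i=1,\dots,r$}
  \If{no element of $P$ covers $s_i$} append $s_i$ to $P$ \EndIf
 \EndFor
 \State \Return $P$
\EndFunction
\Function{Label}{$v,P$}
 \State \Return the first element of $P$ that covers $v$, or $v$ itself if there is none
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:key}
The clustering defined by $\textsc{Pivots}(r)$ has expected cost at most
$3\cdot\OPT+\dfrac{n^2}{2(r+1)}$.
\end{lemma}

To pass from expectation to probability $2/3$, we compare a few runs. Draw $M$ independent
uniform \emph{test pairs} from $V\times V$. The \emph{score} of a clustering is $n^2/(2M)$
times the number of test pairs that are disagreements; a pair $(v,v)$ never is one. If the
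clustering has cost $z$, each test pair is a disagreement with probability $2z/n^2$. So the
score has mean $z$ and variance at most $n^2z/(2M)$.

\begin{lemma}\label{lem:select}
Put $\beta=\gamma/12$, $r=\lceil1/\eps\rceil$, $N=\lceil5/\beta\rceil$ and
$M=\lceil6N/(\beta^2\eps)\rceil$. Among $N$ independent runs of $\textsc{Pivots}(r)$, keep one
of lowest score on $M$ test pairs. With probability at least $2/3$ it defines a
$(3+\gamma,\eps)$-approximation.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The preprocessing is the selection in Lemma~\ref{lem:select}. It involves
$N(r+2M)=O(1/\eps)$ scans of pivot lists, and each label takes one further scan. A list has at
most $r$ elements, which gives the times in (a). Every preprocessing query joins two of the
$Nr+2M=O(1/\eps)$ sampled vertices, so we may query all pairs of them in advance.

For (b), make queries only when they are needed. Pivots are distinct, so a list also has at
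most $n$ elements, and preprocessing takes time $O(n/\eps)$. Labelling all vertices takes time
$O(nr)=O(n/\eps)$. For the claim on expected cost, use a single run and Lemma~\ref{lem:key}.
\end{proof}

\subsection{Analysis of the local algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $R_i$ be the set of vertices not covered by any pivot after round $i$, with $R_0=V$, and
let $C_i=R_{i-1}\setminus R_i$. If $s_i\in R_{i-1}$, then $C_i$ consists of $s_i$ and its
neighbours in $R_{i-1}$. Otherwise $C_i$ is empty. The clusters are the non-empty sets $C_i$
and the single vertices of $R_r$. Let $e(R)$ count the edges inside $R$, and let $D_i$ count
the disagreements that lie inside $R_{i-1}$ and meet $C_i$. Then
\[
 \cost=e(R_r)+D_1+\dots+D_r .
\]

\emph{The leftover edges.} The sets $C_1,\dots,C_r,R_r$ partition $V$, so
\begin{equation}\label{eq:sizes}
 n=|C_1|+\dots+|C_r|+|R_r|.
\end{equation}
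The degrees in the subgraph induced by $R_{i-1}$ add up to $2e(R_{i-1})$. Hence
$\E\bigl[|C_i|\bigm| R_{i-1}\bigr]\ge2e(R_{i-1})/n$. Also $e(R_{i-1})\ge e(R_r)$ and
$|R_r|\ge2e(R_r)/n$. So each of the $r+1$ terms on the right of~\eqref{eq:sizes} has
expectation at least $2\,\E[e(R_r)]/n$, and
\[
 \E[e(R_r)]\le\frac{n^2}{2(r+1)}.
\]

\emph{The other disagreements} (following~\cite{ACN}). Call a set of three vertices \emph{bad}
if it spans exactly two edges. Condition on $R_{i-1}$, and let $b$ be the number of bad triples
inside it. If $s_i\in R_{i-1}$, a pair $uv$ inside $R_{i-1}$ counts towards $D_i$ exactly when
$\{s_i,u,v\}$ is bad: either $uv$ is a non-edge with both ends adjacent to $s_i$, or it is an
edge, avoiding $s_i$, with just one end adjacent to $s_i$. Thus $D_i$ is the number of those
$b$ triples that contain $s_i$, and $\E[D_i\mid R_{i-1}]=3b/n$.

Let $F$ be the set of disagreements of an optimal clustering, and let $F_i$ consist of the
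pairs of $F$ that lie inside $R_{i-1}$ and meet $C_i$. Every bad triple contains a pair of $F$,
as no clustering can keep both of its edges and separate its non-edge. Choose one such pair in
each of the $b$ triples. With probability $1/n$ the third vertex is $s_i$, and then the chosen
pair belongs to $F_i$. For a given $s_i$, different triples contribute different pairs. So
$\E\bigl[|F_i|\bigm| R_{i-1}\bigr]\ge b/n$. The sets $F_i$ are disjoint, and therefore
\[
 \sum_i\E[D_i]\le3\sum_i\E|F_i|\le3|F|=3\cdot\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Let $T=3\cdot\OPT+\eps n^2/2$. By Lemma~\ref{lem:key} each run has expected cost at most $T$.
By Markov's inequality, some run has cost at most $(1+\beta)T$, except with probability at most
$(1+\beta)^{-N}\le1/(1+N\beta)\le1/6$.

Now fix the runs. By Chebyshev's inequality, the score of a run of cost $z$ is within
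$\beta\max(z,T)$ of $z$, except with probability at most
\[
 \frac{n^2z}{2M\beta^2\max(z,T)^2}\le\frac{n^2}{2M\beta^2T}\le\frac1{M\beta^2\eps}\le\frac1{6N}.
\]
So with probability at least $2/3$, the cheap run exists and all $N$ scores are this accurate.
The lowest score is then at most $(1+\beta)^2T$. If the run we keep has cost $z>T$, it follows
that $(1-\beta)z\le(1+\beta)^2T$. Since $\beta\le1/5$, in either case
$z\le(1+4\beta)T\le(3+\gamma)\OPT+\eps n^2$.
\end{proof}

\section{Fully additive approximations}\label{sec:additive}

The proof in~\cite{BGK} uses cut decompositions. We use instead the block-by-block sampling
method of~\cite{GGR,GG}, and claim no novelty for it.

Let $k=\lceil48/\eps\rceil$. Put $a(u,v)=-1$ for an edge, $a(u,v)=1$ for a non-edge, and
$a(v,v)=0$. Then $\cost(x)$ is $|E|$ plus the sum of $a$ over the pairs with equal labels.
Split $V$ into blocks $V_1,\dots,V_k$ by residue modulo $k$. Draw independent uniform vertices
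$s_{i,t}$ for $i\in[k]$ and $t\in[k^2]$. Each table $\sigma:[k]\times[k^2]\to[k]$ defines a
clustering $x_\sigma$, in which $v\in V_i$ receives the least label $j\in[k]$ that minimizes
\[
 \widehat w(v,j)=\frac n{k^2}\sum_{t:\,\sigma(i,t)=j}a(s_{i,t},v).
\]

\begin{lemma}\label{lem:table}
$\E\bigl[\min_\sigma\cost(x_\sigma)\bigr]\le\OPT+4n^2/k$.
\end{lemma}

\begin{proof}
Giving each optimal cluster an independent random label in $[k]$ adds at most $n^2/(2k)$ to the
expected cost. So we can fix $x_0:V\to[k]$ of cost at most $\OPT+n^2/(2k)$. For $i=1,\dots,k$,
set $\sigma(i,t)=x_{i-1}(s_{i,t})$, and obtain $x_i$ from $x_{i-1}$ by relabelling $V_i$
according to the rule above. Then $x_k=x_\sigma$.

Condition on the samples of the earlier blocks, which determine $x_{i-1}$. For $v\in V_i$, the
estimate $\widehat w(v,j)$ has mean $w(v,j)=\sum_{u:\,x_{i-1}(u)=j}a(u,v)$ and variance at most
$(n/k^2)\,|x_{i-1}^{-1}(j)|$. These variances add up to at most $n^2/k^2$. Hence
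$\delta_v=\max_j|\widehat w(v,j)-w(v,j)|$ satisfies $\E[\delta_v]\le\E[\delta_v^2]^{1/2}\le n/k$.

Relabelling $v$ alone would change the cost by $w(v,x_i(v))-w(v,x_{i-1}(v))\le2\delta_v$.
Relabelling all of $V_i$ changes it by the sum of these amounts, up to an error of at most $2$
for each pair inside $V_i$. The total error is at most $|V_i|(|V_i|-1)\le|V_i|\,n/k$. So step
$i$ adds at most $3|V_i|\,n/k$ in expectation. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Apply Markov's inequality to $\min_\sigma\cost(x_\sigma)-\OPT\ge0$. With probability at least
$5/6$, some table has cost at most $\OPT+\eps n^2/2$. Score all $k^{k^3}$ tables on the same
$M=\lceil2\eps^{-2}\ln(12k^{k^3})\rceil$ test pairs, and keep one of lowest score. By
Hoeffding's inequality, a score is off by more than $\eps n^2/4$ with probability at most
$2e^{-M\eps^2/2}$. So with probability at least $5/6$ none is. When both events hold, the table
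we keep gives a $(1,\eps)$-approximation.

The queries are the test pairs and the pairs joining their endpoints to the samples. These do
not depend on $\sigma$, and there are $\poly(1/\eps)$ of them. Scoring takes time
$2^{\poly(1/\eps)}$. Afterwards each label takes time $O(k^2)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $k=\lfloor1/(20\eps)\rfloor$. Give the vertices independent uniform colours in $[k]$, and
let $G$ join the vertices of equal colour. Run the algorithm on $G$, and let $q$ be its
expected number of queries, over both the colours and its coins.

When it stops, let every vertex $v$ \emph{guess} a uniformly random other member of its output
cluster. A vertex that is alone makes no guess. The guess is \emph{right} if it has the colour
of $v$. Let $Z$ be the number of right guesses. We bound $\E[Z]$ from both sides.

\begin{lemma}\label{lem:many}
Given $G$ and an output of cost $z$, the expectation of $Z$ is at least $3n/4-z/(2\eps n)$.
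\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of neighbours of $v$, and let $K$ be the rest of its output cluster.
There are $\err(v)=|K\triangle\Gamma|$ disagreements at $v$. If $|\Gamma|\ge4\eps n$, then $v$
guesses right with probability at least
\[
 \frac{|K\cap\Gamma|}{|K\cup\Gamma|}=1-\frac{\err(v)}{|K\cup\Gamma|}\ge1-\frac{\err(v)}{4\eps n}.
\]
The other vertices lie in colour classes of size less than $4\eps n+1\le5\eps n$, so there are
at most $5\eps nk\le n/4$ of them. Now sum over $v$, using $\sum_v\err(v)=2z$.
\end{proof}

\begin{lemma}\label{lem:few}
$\E[Z]\le(n+4q)/k$.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and let $q_v$ be the number of queries involving it. Condition on the colours
of all other vertices and on all coins, including those used for guessing. Consider the run in
which every query involving $v$ is answered ``no'' and the others are answered truthfully. This
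is the run on a fixed clusterable graph, and it does not depend on the colour of $v$. Let
$j_1,\dots,j_d$ be the distinct colours of the vertices it compares with $v$, in order of first
appearance. The true run follows it until $v$ is compared with a vertex of its own colour.

If $v$ has colour $j_i$, then $q_v\ge i$. If $v$ has one of the other $k-d$ colours, the two
runs coincide. In that case $q_v\ge d$, and the guess of $v$ is fixed, so it is right for at
most one of these colours. Therefore
\[
 \E[q_v]\ge\frac{(1+\dots+d)+(k-d)d}{k}\ge\frac d2,
 \qquad
 \Pr[v\text{ guesses right}]\le\frac{d+1}{k}\le\frac{1+2\,\E[q_v]}{k}.
\]
Remove the conditioning and sum over $v$. Each query involves two vertices, so
$\sum_v\E[q_v]=2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the cost is at most $\eps n^2$ with probability at least $p$, then Lemma~\ref{lem:many} and
$Z\ge0$ give $\E[Z]\ge pn/4$. If the expected cost is at most $\eps n^2$, the lemma gives the
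same bound with $p=1$. By Lemma~\ref{lem:few},
\begin{equation}\label{eq:lower}
 q\ge\frac{n(pk-4)}{16}.
\end{equation}
Since $p/(20\eps)\ge10$, we have $pk-4\ge p/(20\eps)-5\ge p/(40\eps)$. Thus
$q\ge pn/(640\eps)$, and some colouring attains at least this average.

A local algorithm with $t$ queries per vertex and $h$ preprocessing queries gives an explicit
algorithm with $nt+h$ queries. Hence $t+h/n\ge p/(640\eps)$. Let $n\to\infty$.
\end{proof}

\begin{remark}
For expected cost, Theorem~6.1 of~\cite{BGK} states the bound $n/(4000c^2\eps)$ for $c\ge1$ and
$1/n<\eps<1/(100c)$. This follows on the whole range. Theorem~\ref{thm:lower} covers
$\eps\le1/200$. For $1/200<\eps\le1/100$ we have $k\ge5$, and~\eqref{eq:lower} with $p=1$ gives
$q\ge n/16\ge n/(3200\eps)$.
\end{remark}

\section{Concluding remarks}

For $1/n\le\eps\le1/300$ and success probability $2/3$, an explicit clustering of cost at most
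$\eps n^2$ takes $\Theta(n/\eps)$ queries even when the graph is promised to be clusterable.
This closes the gap left for that case in~\cite{BCPV}. It also shows that the query cost in
the theorem of~\cite{BGK} comes from locating each vertex among $\Theta(1/\eps)$ clusters:
allowing inconsistent similarities, at any fixed approximation factor above $3$, raises it by
only a constant factor.

\end{document}
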